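\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}

\title{Admissible solutions of the conjugate heat equation\\ on arbitrary closed Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\maketitle

\begin{abstract}
For an arbitrary Ricci flow on a closed $n$-manifold, defined on $[0,T)$ with $T<\infty$, we determine the class $\A$ of unit mass solutions of the conjugate heat equation that satisfy Perelman's differential Harnack inequality up to time $T$. It consists of the finite convex combinations of conjugate heat kernels based at time $T$ in which every weight is at least the Gaussian density of its pole. We also prove an elliptic Harnack inequality with no curvature assumption and with optimal dependence on the volume. If the volume is $o((T-t)^{(n-1)/2})$, there is only one positive solution of unit mass, and this exponent is sharp. Hamilton and Sesum proved a Harnack inequality and uniqueness for the K\"ahler Ricci flow on Fano manifolds, under type I bounds on the Ricci and the full curvature respectively.
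\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold of real dimension $n\ge 2$, and let $g(t)$, $t\in[0,T)$, $T<\infty$, solve
\begin{equation}\label{eq-flow}
\partial_t g=-2\ric .
\end{equation}
Write $\tau=T-t$ and $V(t)=\vol_{g(t)}(M)$. Let $\Box=\partial_t-\Delta$ be the heat operator and $K(x,t;y,s)$ its kernel. We denote by $\PP$ the set of positive solutions on $M\times[0,T)$ of the conjugate heat equation
\begin{equation}\label{eq-conj}
\Box^*u:=-\partial_tu-\Delta u+Ru=0,
\end{equation}
normalized by $\int_M u\,dV_t=1$. For $u=(4\pi\tau)^{-n/2}e^{-f}$ the equation reads
\begin{equation}\label{eq-f}
\partial_tf=-\Delta f+|\nabla f|^2-R+\frac n{2\tau},
\end{equation}
and Perelman's entropy $\mathcal W(g,f,\tau)$ is the integral of
$$v=[\tau(2\Delta f-|\nabla f|^2+R)+f-n]u.$$

\begin{definition}
As in \cite{HS}, a solution $u\in\PP$ is {\it admissible} if
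$$-\frac d{dt}f(\gamma(t),t)\le\frac12\big(R+|\dot\gamma|^2\big)-\frac f{2\tau}$$
along every smooth curve $\gamma$. The set of admissible solutions is called $\A$.
\end{definition}

Optimizing in $\dot\gamma$ and using (\ref{eq-f}), one sees that $u\in\A$ if and only if $v\le0$.

Hamilton and Sesum \cite{HS} studied $\A$ for the K\"ahler Ricci flow in the anticanonical class of a Fano manifold. They showed that $\A$ is nonempty, and that if $|\ric|\le C/\tau$ its elements satisfy
\begin{equation}\label{eq-HS}
\max_Mu(\cdot,t)\le B\min_Mu(\cdot,t)
\end{equation}
with $B$ independent of $t$. They proved $|\A|=1$ if $|\rem|\le C/\tau$.

Since then, conjugate heat kernels based at the singular time have been studied by Mantegazza and M\"uller \cite{MM} for type I flows, by Hallgren \cite{Ha} when $R\le C/\tau$, and by Bamler \cite{B2} and Fang and Li \cite{FL} in general. Jian and Song \cite{JS1,JS2} recently proved $R\le C/\tau$ for all compact K\"ahler Ricci flows and identified the limit space. The kernel based at a given point at time $T$ was shown to be unique for Fano bundles in \cite[Proposition 8.1]{JS3}, and for noncollapsing K\"ahler flows by L.~Zhang and Z.~Zhang \cite{ZZ}. Together with Perelman's estimates \cite{ST}, the methods of these papers already suffice to remove the curvature hypotheses of \cite{HS} in the Fano case. These uniqueness results and kernel lower bounds rest on an upper bound for $R$, and they do not describe $\A$ for a general flow. We will work with no K\"ahler structure and no curvature bound.

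Let $M_T\subset\PP$ be the set of locally uniform limits of sequences $K(x_i,t_i;\cdot,\cdot)$ with $x_i\in M$ and $t_i\to T$. This is the singular time slice of \cite{B2,FL}. We write $z$ for a point of $M_T$, $K_z$ for the same object viewed as a function, and $f_z,v_z$ for the associated quantities. The {\it Gaussian density} of $z$ is
$$\Theta(z)=\exp\Big(\lim_{t\to T}\int_Mv_z\,dV_t\Big).$$
It lies between $e^{\mu(g(0),T)}$ and $1$, where $\mu$ is Perelman's functional.

\begin{theorem}\label{thm-class}
For every flow (\ref{eq-flow}), $M_T$ is nonempty and compact, and each $u\in\PP$ equals $\int_{M_T}K_z\,dm(z)$ for exactly one Borel probability measure $m$. Moreover,
\begin{equation}\label{eq-exact}
\sup_{M\times[0,T)}\frac vu=\sup_{z\in\supp m}\log\frac{\Theta(z)}{m(\{z\})},
\end{equation}
where both sides may be $+\infty$. Consequently $\A$ is the set of finite sums
$$u=\sum_i a_iK_{z_i},\qquad z_i\in M_T\ \text{distinct},\quad \sum_i a_i=1,\quad a_i\ge\Theta(z_i).$$
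\end{theorem}

For a single kernel, (\ref{eq-exact}) improves Perelman's inequality $v_z\le0$ to $v_z\le K_z\log\Theta(z)$, with the best constant. (An inequality of this form for solutions issuing from an entropy minimizer is due to Wang \cite[Theorem 4.2]{W}.) It also shows that $\A$ may contain solutions that are not limits of heat kernels; this happens on $\mathbb{RP}^2\times S^1$.

\begin{theorem}\label{thm-harnack}
There is a constant $C$, depending only on $g(0)$ and $T$, with the following property. Let $0\le s<t<T$ and $\Lambda=V(s)(t-s)^{-n/2}$. Every positive solution of $\Box h=0$ on $M\times(s,t]$ satisfies
\begin{equation}\label{eq-harnack}
\max_Mh(\cdot,t)\le e^{C\Lambda^2}\min_Mh(\cdot,t).
\end{equation}
Any two positive solutions of (\ref{eq-conj}) on $M\times[s,t]$ with equal integrals satisfy
\begin{equation}\label{eq-quotient}
u_1(\cdot,s)\le e^{C\Lambda^2}u_2(\cdot,s).
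\end{equation}
For $n\ge3$, the term $\Lambda^2$ cannot be replaced by $o(\Lambda^2)$.
\end{theorem}

The closest result we know is a Harnack estimate of Jian, Song and Tian \cite{JST}. It also uses a volume bound in place of curvature, but it concerns functions for which $|\partial_t\log h|+|\nabla\log h|^2\le C/\tau$ is known in advance.

\begin{theorem}\label{thm-unique}
For every flow (\ref{eq-flow}) the following hold.
\begin{itemize}
\item[(a)] If $\liminf_{t\to T}\tau^{-(n-1)/2}V(t)=0$, then $\PP=\A$ has exactly one element. For every $n\ge3$ there is a flow with $V(t)=c\tau^{(n-1)/2}$ and $\A$ infinite.
\item[(b)] We have $V(t)=O(\tau^{n/2})$ if and only if there are $u\in\A$ and $B<\infty$ such that
\begin{equation}\label{eq-measure}
\lim_{t\to T}\frac{\vol_{g(t)}\{y:\max_Mu(\cdot,t)>Bu(y,t)\}}{V(t)}=0.
\end{equation}
\item[(c)] Suppose the volume forms satisfy $dV_t\le D\,dV_{(t+T)/2}$ for some $D$ and all $t$, as they do if $R\le C/\tau$. Then the following are equivalent: $|\A|=1$; $V(t)=O(\tau^{n/2})$; some $u\in\A$ satisfies (\ref{eq-HS}).
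\end{itemize}
\end{theorem}

Without the hypothesis in (c), we do not know whether the exceptional set in (\ref{eq-measure}) can be taken empty.

Section 2 contains the Harnack estimates and section 3 the proof of Theorem \ref{thm-class}. Theorem \ref{thm-unique} is proved in section 4, along with the sharpness statements. In section 5 we return to K\"ahler flows and find the asymptotically best constant in (\ref{eq-HS}).

\section{Harnack type estimates without curvature bounds}

Unless we say otherwise, $C$ and $c$ are positive constants depending only on $g(0)$ and $T$. Let $\nu_{x,t;s}$ be the probability measure $K(x,t;\cdot,s)dV_s$. We often use the identity
\begin{equation}\label{eq-dual}
\frac d{dt}\int_Mh\phi\,dV_t=\int_M(\phi\,\Box h-h\,\Box^*\phi)\,dV_t .
\end{equation}
We also need four known facts, valid on every closed Ricci flow.

\medskip
\noindent(i) By the maximum principle $R\ge-C$. Hence, for $s<t$, we have $V(t)\le CV(s)$ and $\int_MK(x,t;y,s)\,dV_t(x)\le e^{C(t-s)}$. By \cite{Z2} or \cite[Theorem 7.1]{B1},
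\begin{equation}\label{eq-upper}
K(x,t;y,s)\le C(t-s)^{-n/2}.
\end{equation}
Thus a positive unit mass solution of (\ref{eq-conj}) on $[0,t')$ is at most $C(t'-t)^{-n/2}$ at time $t$. In particular $u\le C\tau^{-n/2}$ for $u\in\PP$.

\medskip
\noindent(ii) If $\Box h=0$ on $[s,t]$, then $\Box|\nabla h|^2=-2|\nabla^2h|^2$. So $\max_M|\nabla h|$ does not increase, and $2(t-s)|\nabla h|^2(\cdot,t)\le\max_Mh^2(\cdot,s)$. If $0<h\le A$, then by \cite[Theorem 3.3]{Z1} or \cite[Theorem 5.1]{CH}, at time $t$,
\begin{equation}\label{eq-zhang}
\frac{|\nabla h|^2}{h^2}\le\frac1{t-s}\log\frac Ah .
\end{equation}

\noindent(iii) Hein and Naber \cite[Theorem 1.10]{HN} proved that $\nu=\nu_{x,t;s}$ satisfies the Poincar\'e and logarithmic Sobolev inequalities with the constants of the Euclidean Gaussian of variance $2(t-s)$. If $\phi$ is $L$-Lipschitz for $g(s)$ and $\bar\phi=\int\phi\,d\nu$, these give
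\begin{equation}\label{eq-poincare}
\int_M(\phi-\bar\phi)^2d\nu\le2L^2(t-s)
\end{equation}
and, by Herbst's argument,
\begin{equation}\label{eq-herbst}
\nu\{\phi\le\bar\phi-r\}\le\exp\Big(-\frac{r^2}{4L^2(t-s)}\Big),\qquad r\ge0.
\end{equation}

\noindent(iv) Perelman \cite[Section 9]{P} proved that $\Box^*v\le0$ for every positive solution of (\ref{eq-conj}). He also proved that $v\le0$ for $K(x,t;\cdot,\cdot)$, when $v$ is defined with $t$ in place of $T$, and that
\begin{equation}\label{eq-lower}
K(y,t;y,s)\ge(4\pi(t-s))^{-n/2}\exp\Big(-\frac1{2\sqrt{t-s}}\int_s^t\sqrt{t-r}\,R(y,r)\,dr\Big).
\end{equation}

The next lemma takes the place of a diameter bound. It is a form of the packing argument used in \cite{JST}.

\begin{lemma}\label{lem-osc}
Let $\phi$ be $L$-Lipschitz for $g(s)$, let $t>s$, and set $\Phi(x)=\int\phi\,d\nu_{x,t;s}$. Then
$$\osc_M\Phi\le CL\,V(s)(t-s)^{-(n-1)/2}.$$
\end{lemma}

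\begin{proof}
We may take $L=1$. Put $r=2\sqrt{t-s}$. If $\lambda=\Phi(x)$, then by (\ref{eq-poincare}) the set $\{|\phi-\lambda|<r\}$ has $\nu_{x,t;s}$-measure at least $1/2$. By (\ref{eq-upper}),
$$\vol_{g(s)}\{|\phi-\lambda|<r\}\ge cr^n.$$
Since $M$ is connected, $\Phi(M)$ is an interval. Integrating over $\lambda\in\Phi(M)$ and using Fubini's theorem, we get $cr^n\osc\Phi\le2rV(s)$.
\end{proof}

\begin{proposition}\label{prop-harnack}
The inequalities (\ref{eq-harnack}) and (\ref{eq-quotient}) hold.
\end{proposition}

\begin{proof}
Normalize $h$ by $\min_Mh(\cdot,t)=1$ and let $H(r)=\max_Mh(\cdot,r)$. By the maximum principle, $\min_Mh(\cdot,r)\le1\le H(r)$ for $r\in(s,t]$.

\begin{claim}
If $s<a<b\le t$, then
$$\log H(b)\le\frac78\log H(a)+CV(s)^2(b-a)^{-n}.$$
\end{claim}

\begin{proof}
Let $\epsilon=(b-a)/2$, $A=2H(a)$ and $\phi=\sqrt{\log(A/h(\cdot,a+\epsilon))}$. By (\ref{eq-zhang}), $\phi$ is $L$-Lipschitz for $g(a+\epsilon)$, where $4L^2\epsilon=1$. Put $\nu_x=\nu_{x,b;a+\epsilon}$ and $\Phi(x)=\int\phi\,d\nu_x$. We have
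$$h(x,b)=A\int_Me^{-\phi^2}d\nu_x.$$
Jensen's inequality and (\ref{eq-poincare}) give
$$\log\frac A{h(x,b)}\le\int_M\phi^2d\nu_x\le\Phi(x)^2+\frac12.$$
In the other direction, (\ref{eq-herbst}) gives $\nu_x\{\phi\le\Phi(x)/2\}\le e^{-\Phi(x)^2/4}$. Hence $h(x,b)\le2Ae^{-\Phi(x)^2/4}$, that is,
$$\Phi(x)^2\le4\log\frac{2A}{h(x,b)}.$$
Use the first bound at a minimum point $x$ of $h(\cdot,b)$, where $h\le1$, and the second at a maximum point $x'$. By Lemma \ref{lem-osc},
$$\log A\le2\Phi(x')^2+2(\osc\Phi)^2+\frac12\le8\log\frac{2A}{H(b)}+CV(s)^2\epsilon^{-n}+\frac12 .$$
By (\ref{eq-upper}), $1=\nu_x(M)\le CV(s)\epsilon^{-n/2}$, so the numerical constants can be absorbed. Rearranging proves the claim.
\end{proof}

Define $\kappa\in(0,1)$ by $\kappa^n=15/16$, and let $b_j=\frac{s+t}2+\kappa^j\frac{t-s}2$. Applying the claim on the intervals $[b_{j+1},b_j]$ gives
$$\log H(t)\le\Big(\frac78\Big)^k\log H(b_k)+C\Lambda^2\sum_{j<k}\Big(\frac{14}{15}\Big)^j.$$
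Since $H(b_k)\le H(\frac{s+t}2)$, letting $k\to\infty$ yields (\ref{eq-harnack}).

For $h=K(\cdot,\cdot;y,s)$ this says $K(x,t;y,s)\le e^{C\Lambda^2}K(x',t;y,s)$ for all $x,x',y$. Multiply by $u_1(x,t)u_2(x',t)$ and integrate in $x$ and $x'$ to obtain (\ref{eq-quotient}).
\end{proof}

\section{Existence and classification of admissible solutions}

Consider positive unit mass solutions of (\ref{eq-conj}) on $[0,t_i)$, with $t_i\to T$. By (i) and parabolic estimates, a subsequence converges smoothly on $M\times[0,T']$ for every $T'<T$. The limit has unit mass, so it lies in $\PP$ by the strong maximum principle. It follows that $\PP$ is a compact metrizable space and that $M_T$ is a nonempty closed subset.

By (iv) we have $v_z\le0$, so $M_T\subset\A$; this is the existence argument of \cite{HS}. The function $\int v_z\,dV_t$ is nondecreasing and takes values in $[\mu(g(0),T),0]$. Thus $\Theta$ is well defined and lower semicontinuous.

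Let $\HH$ be the set of smooth solutions of $\Box h=0$ on $M\times[s,T)$, where $s<T$ may depend on $h$. For $u\in\PP$ the integral $\int hu\,dV_t$ is independent of $t$. Hence
$$\hat h(z)=\int_MhK_z\,dV_t$$
defines a continuous function on $M_T$. With $L=\max_M|\nabla h|(\cdot,s)$, fact (ii) and the limit of (\ref{eq-poincare}) give
\begin{equation}\label{eq-conc}
\int_M(h-\hat h(z))^2K_z\,dV_t\le2L^2\tau,\qquad s\le t<T.
\end{equation}

\begin{lemma}\label{lem-dense}
The functions $\hat h$ are dense in $C(M_T)$. Every nonnegative element of $C(M_T)$ is a uniform limit of functions $\hat h$ with $h>0$.
\end{lemma}

\begin{proof}
The functions $\hat h$ form a vector space containing the constants. They separate points, because $s$ and $h(\cdot,s)$ are arbitrary. Given $h\in\HH$ and $r$ close to $T$, let $h_r\in\HH$ be the positive solution equal to $h^2+(T-r)$ at time $r$. By (\ref{eq-conc}),
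$$0\le\hat h_r-(\hat h)^2\le(2L^2+1)(T-r).$$
So the closure of our vector space is closed under squaring, and is therefore an algebra. The Stone--Weierstrass theorem gives the first assertion. For the second, approximate the square root of the given function by $\hat h$ and use $h_r$.
\end{proof}

We now obtain a representation of Martin--Widder type.

\begin{proposition}\label{prop-rep}
For each $u\in\PP$ there is exactly one Borel probability measure $m$ on $M_T$ with $u=\int K_z\,dm(z)$.
\end{proposition}

\begin{proof}
Let $h\in\HH$ and $t_i\to T$, and let $x_i$ maximize $h(\cdot,t_i)$. Along a subsequence, $K(x_i,t_i;\cdot,\cdot)$ converges to some $K_z$. Then
$$\int_Mhu\,dV\le h(x_i,t_i)=\int_Mh(\cdot,s)\,d\nu_{x_i,t_i;s}\to\hat h(z).$$
Applying this also to $-h$, we get $\min\hat h\le\int hu\,dV\le\max\hat h$. So $\hat h\mapsto\int hu\,dV$ is a well defined positive linear functional of norm one. By Lemma \ref{lem-dense} and the Riesz theorem, there is a unique probability measure $m$ with $\int hu\,dV=\int\hat h\,dm$ for all $h\in\HH$. Since $s$ and $h(\cdot,s)$ are arbitrary, this identity is equivalent to $u=\int K_z\,dm$.
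\end{proof}

Perelman proved his inequality by testing $v$ against positive solutions of the heat equation (see \cite[9.3]{P} and \cite{N}). Our main step is to compute the limit of these test integrals at the singular time, for every positive solution.

\begin{proposition}\label{prop-limit}
Let $u=\int K_z\,dm\in\PP$ and let $h\in\HH$ be positive. Then $\int hv\,dV_t$ is nondecreasing, and
$$\lim_{t\to T}\int_Mhv\,dV_t=\int_{M_T}\hat h(z)\log\frac{\Theta(z)}{m(\{z\})}\,dm(z)\in(-\infty,+\infty].$$
\end{proposition}

\begin{proof}
In this proof constants may depend on $h$. We have $c\le h\le C$ and $|\nabla h|\le C$. Set
$$W(t)=\int_Mhv\,dV_t,\qquad N(t)=\int_Mh\Big(f-\frac n2\Big)u\,dV_t .$$
By (\ref{eq-dual}) and (iv), $W$ is nondecreasing. The volume is bounded, $u\log^2u$ is bounded where $u\le1$, and $u\le C\tau^{-n/2}$. Hence, uniformly in $u\in\PP$,
\begin{equation}\label{eq-f2}
\int_M\Big(f-\frac n2\Big)^2u\,dV_t\le C(1+\log^2\tau).
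\end{equation}

\begin{claim}\label{claim-nash}
$\lim_{t\to T}N(t)=\lim_{t\to T}W(t)$.
\end{claim}

\begin{proof}
From (\ref{eq-f}) we compute
$$\Box^*\Big(\tau\Big(f-\frac n2\Big)u\Big)=[\tau(|\nabla f|^2+R)+f-n]u=v+2\tau\Delta u,$$
so that
$$-\frac d{dt}(\tau N)=W+2\tau\int_Mu\,\Delta h\,dV_t .$$
By (\ref{eq-f2}), $\tau N\to0$ as $t\to T$. By (ii),
$$\frac d{dt}\int_M|\nabla h|^2u\,dV_t=-2\int_M|\nabla^2h|^2u\,dV_t,$$
and therefore $\int_s^T\!\int_M(\Delta h)^2u\,dV_t\,dt\le C$. Integrating from $t$ to $T$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{eq-average}
N(t)=\frac1\tau\int_t^TW(r)\,dr+O(\sqrt\tau),
\end{equation}
with no error term if $h=1$. The claim follows because $W$ is monotone.
\end{proof}

Let $N_z$ be the function $N$ for the solution $K_z$. By (\ref{eq-average}) with $h=1$, the integral $\int(f_z-\frac n2)K_z\,dV_t$ lies in $[-C,0]$ and tends to $\log\Theta(z)$. By (\ref{eq-conc}) and (\ref{eq-f2}),
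$$\Big|N_z(t)-\hat h(z)\int_M\Big(f_z-\frac n2\Big)K_z\,dV_t\Big|\le C\sqrt\tau\,(1+|\log\tau|).$$
Thus $N_z(t)$ is uniformly bounded and tends to $\hat h(z)\log\Theta(z)$. Since $f=f_z+\log(K_z/u)$, we can write
\begin{equation}\label{eq-split}
N(t)=\int_{M_T}\big(N_z(t)+J_z(t)\big)\,dm(z),\qquad J_z(t)=\int_MhK_z\log\frac{K_z}u\,dV_t .
\end{equation}

\begin{claim}\label{claim-J}
Let $a=m(\{z\})$. Then $-C\le J_z(t)\le\hat h(z)\log\frac1a$, and $J_z(t)\to\hat h(z)\log\frac1a$ as $t\to T$.
\end{claim}

\begin{proof}
The upper bound follows from $u\ge aK_z$. For measurable $U\subset M$, Jensen's inequality gives
\begin{equation}\label{eq-logsum}
\int_UhK_z\log\frac{K_z}u\,dV_t\ge\Big(\int_UhK_z\,dV_t\Big)\log\frac{\int_UhK_z\,dV_t}{\int_Uhu\,dV_t},
\end{equation}
where the right side is read as $0$ if $U$ is null. Taking $U=M$ gives the lower bound.

To find the limit, choose another $k\in\HH$ and put
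$$Z=\{z'\in M_T:\hat k(z')=\hat k(z)\},\qquad U_t=\{x\in M:|k(x,t)-\hat k(z)|<\tau^{1/4}\}.$$
By (\ref{eq-conc}) for $k$ and Chebyshev's inequality, $\int_{U_t}K_{z'}\,dV_t$ tends to $1$ if $z'\in Z$ and to $0$ otherwise. Using dominated convergence for the second limit, we get
$$\int_{U_t}hK_z\,dV_t\to\hat h(z),\qquad\int_{U_t}hu\,dV_t\to\int_Z\hat h\,dm .$$
On $M\setminus U_t$, the integral of $hK_z$ tends to zero and that of $hu$ is bounded. So for this set the right side of (\ref{eq-logsum}) has nonnegative lower limit. Adding (\ref{eq-logsum}) for $U_t$ and for its complement gives
$$\liminf_{t\to T}J_z(t)\ge\hat h(z)\log\frac{\hat h(z)}{\int_Z\hat h\,dm}.$$
By Lemma \ref{lem-dense} we can take $\hat k$ close to the distance from $z$, in any metric for $M_T$. Then $Z$ lies in an arbitrarily small neighborhood of $z$, and $\int_Z\hat h\,dm$ is arbitrarily close to $a\hat h(z)$. This proves the claim, also when $a=0$.
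\end{proof}

Now let $t\to T$ in (\ref{eq-split}). Dominated convergence applies to $N_z$. For $J_z$ we use Fatou's lemma together with the upper bound in Claim \ref{claim-J}. In view of Claim \ref{claim-nash}, this gives the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
By Proposition \ref{prop-rep}, it remains to prove (\ref{eq-exact}) and the description of $\A$. The Borel function $G(z)=\log(\Theta(z)/m(\{z\}))$ is bounded below. Fix $\lambda\in\mathbb R$. We show that $v\le\lambda u$ on $M\times[0,T)$ if and only if $G\le\lambda$ holds $m$-almost everywhere.

If $v\le\lambda u$, Proposition \ref{prop-limit} gives $\int\hat h\,(G-\lambda)\,dm\le0$ for all positive $h\in\HH$. The choice $h=1$ shows that $G\in L^1(m)$. Lemma \ref{lem-dense} then gives $G\le\lambda$ almost everywhere.

Conversely, let $G\le\lambda$ almost everywhere. For any $s$ and any smooth positive initial value $h(\cdot,s)$, the same proposition gives
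$$\int_Mhv\,dV_s\le\int_{M_T}\hat hG\,dm\le\lambda\int_Mhu\,dV_s .$$
Hence $v\le\lambda u$ at time $s$.

Finally, $G(z)\le\lambda$ implies $m(\{z\})\ge e^{\mu(g(0),T)-\lambda}$, which is possible for only finitely many $z$. So $G\le\lambda$ holds almost everywhere exactly when it holds on all of $\supp m$, and then $\supp m$ is finite. This proves (\ref{eq-exact}), and the case $\lambda=0$ describes $\A$.
\end{proof}

Proposition \ref{prop-limit} also identifies the limit of Perelman's $\mu$-functional.

\begin{corollary}
$\lim_{t\to T}\mu(g(t),T-t)=\min_{z\in M_T}\log\Theta(z)$.
\end{corollary}

\begin{proof}
The limit, say $\mu_T$, exists by monotonicity. It is at most $\log\Theta(z)$ for every $z$, because $\mu(g(t),\tau)\le\int v_z\,dV_t$. Now solve (\ref{eq-conj}) backward from minimizers for $\mu(g(t_i),T-t_i)$, where $t_i\to T$. A subsequence converges to some $u\in\PP$ with $\int v\,dV_t\le\mu_T$ for all $t$. Proposition \ref{prop-limit} with $h=1$ gives $\mu_T\ge\int\log\Theta\,dm\ge\min\log\Theta$.
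\end{proof}

\section{Volume decay and the uniqueness of $u$}

Since $M_T\subset\A\subset\PP$, Proposition \ref{prop-rep} shows that if one of these sets is a single point, then all three are.

\begin{proposition}\label{prop-unique}
If $\liminf_{t\to T}\tau^{-(n-1)/2}V(t)=0$, then $|\PP|=1$.
\end{proposition}

\begin{proof}
Let $h\in\HH$. By (ii), $|\nabla h|\le L$ with $L$ independent of time. Lemma \ref{lem-osc} gives
$$\osc_{M_T}\hat h\le\osc_Mh\Big(\cdot,\frac{t+T}2\Big)\le CL\,V(t)\tau^{-(n-1)/2}$$
for all $t$ close to $T$. So every $\hat h$ is constant, and $M_T$ is a point by Lemma \ref{lem-dense}.
\end{proof}

In the Fano case one can compare $f$ with the Ricci potential. In the next proof we build a substitute for that potential from the improved inequality $v\le u\log\Theta$, and bound it by (\ref{eq-harnack}).

\begin{proposition}\label{prop-measure}
We have $V(t)=O(\tau^{n/2})$ if and only if (\ref{eq-measure}) holds for some $u\in\A$ and some $B$.
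\end{proposition}

\begin{proof}
For $u\in\A$, formula (\ref{eq-average}) with $h=1$ gives
\begin{equation}\label{eq-nash}
\int_M\Big(f-\frac n2\Big)u\,dV_t\le0,
\end{equation}
so $\max_Mu(\cdot,t)\ge c\tau^{-n/2}$. If (\ref{eq-measure}) holds, then for $t$ near $T$ we have $Bu\ge c\tau^{-n/2}$ on at least half of the volume. Since $u$ has unit mass, $V(t)=O(\tau^{n/2})$.

Conversely, assume $V(t)=O(\tau^{n/2})$, and let constants depend on this bound. By Proposition \ref{prop-unique}, $\PP$ consists of one solution $u=K_z$. Put
$$\theta=\log\Theta(z),\qquad q=\theta-\frac vu,\qquad F=\tau\Big(f-\frac n2-\theta\Big).$$
By Theorem \ref{thm-class}, $q\ge0$. By the definition of $\Theta$, $\int qu\,dV_t$ decreases to zero. Equation (\ref{eq-f}) gives
$$\Box F=q.$$

Fix $t_0$ close to $T$, and rescale the flow parabolically so that $T$ becomes $0$ and $t_0$ becomes $-1$. This leaves $f$, $q$, $u\,dV$ and the estimates (\ref{eq-harnack}) and (\ref{eq-quotient}) unchanged. On $[-4,-1]$ we have
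$$R\ge-C,\qquad u\le C,\qquad F\ge-C,\qquad c\le V\le C.$$
Let $\eta=\int qu\,dV_{-4}$, so that $\eta\to0$ as $t_0\to T$.

Let $h$ solve $\Box h=0$ with $h=F$ at time $-4$. By the maximum principle and (\ref{eq-dual}), on $[-4,-1]$,
\begin{equation}\label{eq-close}
-C\le h\le F,\qquad\int_M(F-h)u\,dV_t\le3\eta .
\end{equation}
By (\ref{eq-nash}), $\int hu\,dV_t\le C$, so $\min_Mh(\cdot,-3)\le C$. Add a constant to $h$ to make it positive and apply (\ref{eq-harnack}) on $(-4,-3]$. This gives $|h(\cdot,-3)|\le C$. By (ii),
$$|h|+|\nabla h|\le C\qquad\text{on }M\times[-2,-1].$$

Define
$$\psi=(4\pi\tau)^{n/2}\exp\Big(\frac h\tau+\frac n2+\theta\Big),\qquad\chi=\psi u=e^{-(F-h)/\tau}.$$
On $[-2,-1]$ we have $0\le1-\chi\le F-h$. Moreover $\psi$ is bounded, and so is
$$\Box\psi=\Big(-\frac n{2\tau}+\frac{h-|\nabla h|^2}{\tau^2}\Big)\psi .$$
Hence $|\frac d{dt}\int\chi\,dV_t|\le C$ on this interval, by (\ref{eq-dual}).

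Let $w$ solve (\ref{eq-conj}) with $w(\cdot,-1)=1$. Take $\delta\in(0,1)$ and $s=-1-\delta$. At time $s$ we have $w\le e^{C\delta}$ by the maximum principle. We also have $w\le C_\delta u$ by (\ref{eq-quotient}), with $C_\delta$ independent of $t_0$. Using (\ref{eq-close}), we get
\begin{align*}
V(-1)&=\int_M\chi w\,dV_s+\int_M(1-\chi)w\,dV_s\\
&\le e^{C\delta}\int_M\chi\,dV_s+3C_\delta\eta
\le\int_M\chi\,dV_{-1}+C\delta+3C_\delta\eta .
\end{align*}
So at time $-1$ the set $\{\chi<1/2\}$ has volume at most $2C\delta+6C_\delta\eta$. Outside this set $u=\chi/\psi\ge c$, while $u\le C$ everywhere, and these two constants do not depend on $t_0$ or $\delta$. Recall that $V(-1)\ge c$. Letting $t_0\to T$ and then $\delta\to0$ proves (\ref{eq-measure}).
\end{proof}

The following is the standard use of (\ref{eq-lower}); compare \cite{Ha,ZZ}.

\begin{lemma}\label{lem-pointwise}
If $dV_t\le D\,dV_{(t+T)/2}$ for all $t$ and $\A=\{u\}$, then $u$ satisfies (\ref{eq-HS}).
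\end{lemma}

\begin{proof}
Let constants depend on $D$. The hypothesis says $\int_t^{(t+T)/2}R(y,r)\,dr\le\log D$ for all $y$ and $t$. Since $R\ge-C$, the same integral of $|R|$ is at most $C$. Summing over dyadic intervals gives
$$\int_t^T\sqrt{T-r}\,|R(y,r)|\,dr\le C\sqrt\tau .$$
As $M_T=\{u\}$, we have $K(y,t';y,t)\to u(y,t)$ when $t'\to T$. So (\ref{eq-lower}) gives $u\ge c\tau^{-n/2}$, and (i) gives $u\le C\tau^{-n/2}$.
\end{proof}

\begin{example}\label{ex}
Let $n\ge3$ and $M=X\times S^1$. Here $X$ is a spherical space form that shrinks to a point at time $T$, and the circle has length $2\pi$. Then $V(t)=c\tau^{(n-1)/2}$. The heat kernel of $M$ is a product, and Proposition \ref{prop-unique} applies to $X$. Hence $M_T=S^1$ and
$$K_z(x,\vartheta,t)=\frac{\Gamma_\tau(\vartheta-z)}{\vol_{g(t)}(X)},$$
where $\Gamma_\tau$ is the heat kernel of the circle. In particular $\A$ is infinite.

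For antipodal $z$ and $z'$, the maximum of $K_z/K_{z'}$ at time $s$ is at least
$$\frac{\Gamma_{T-s}(0)}{\Gamma_{T-s}(\pi)}\ge c\exp\frac{\pi^2}{4(T-s)} .$$
For $t=(s+T)/2$, the quantity $\Lambda^2$ is a constant multiple of $1/(T-s)$. So the order $\Lambda^2$ is optimal in (\ref{eq-quotient}), and hence in (\ref{eq-harnack}).

If $X=\mathbb{RP}^2$, its area is $4\pi\tau$. Then $\int(f_z-\frac32)K_z\,dV_t\to\frac12-\frac32$, so $\Theta\equiv1/e$. By Theorem \ref{thm-class}, $\A$ consists of the kernels $K_z$ and the sums $aK_z+(1-a)K_{z'}$ with $z\ne z'$ and $1/e\le a\le1-1/e$.
\end{example}

\begin{proof}[Proof of Theorems \ref{thm-harnack} and \ref{thm-unique}]
Theorem \ref{thm-harnack} follows from Proposition \ref{prop-harnack} and Example \ref{ex}. In Theorem \ref{thm-unique}, part (a) follows from Proposition \ref{prop-unique} and Example \ref{ex}, and part (b) is Proposition \ref{prop-measure}. For (c), uniqueness implies (\ref{eq-HS}) by Lemma \ref{lem-pointwise}. This implies $V(t)=O(\tau^{n/2})$ by (b), which implies uniqueness by (a).
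\end{proof}

\section{More on $u$ in the K\"ahler case}

Suppose now that $g(t)$ is K\"ahler, with K\"ahler form $\omega(t)$, that $n=2k$, and that $T$ is the singular time. In the normalization (\ref{eq-flow}), the class $[\omega(t)]$ tends to $\alpha=[\omega(0)]-4\pi Tc_1(M)$. The setting of \cite{HS} is $\alpha=0$. In that case the Ricci potential $p$ is defined by
\begin{equation}\label{eq-potential}
\ric(\omega)+i\partial\bar\partial p=\frac\omega{2\tau},\qquad\rho=(4\pi\tau)^{-n/2}e^{-p},\qquad\int_M\rho\,dV_t=1 .
\end{equation}

\begin{theorem}
For a compact K\"ahler Ricci flow, $|\A|=1$ if and only if $\alpha=0$. In that case (\ref{eq-conj}) has only one positive solution $u$ of unit mass on $[0,T)$, it satisfies (\ref{eq-HS}), and $\max_M|f-p|\to0$ as $t\to T$. In particular,
$$\frac{\max_Mu(\cdot,t)}{\min_Mu(\cdot,t)}=(1+o(1))\,e^{\osc_Mp(\cdot,t)}.$$
\end{theorem}

\begin{proof}
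We have $R\le C/\tau$. This is Perelman's estimate \cite{ST} when $\alpha=0$, which is automatic for $k=1$, and it is \cite[Theorem 1.1]{JS1} in general. So Theorem \ref{thm-unique}(c) applies, and we first show that $V(t)=O(\tau^k)$ exactly when $\alpha=0$.

We have $[\omega(t)]=\frac\tau T[\omega(0)]+\frac tT\alpha$. If $\alpha=0$, then $V(t)=c\tau^k$. In general $\alpha$ is a limit of K\"ahler classes, so all terms in the expansion of $[\omega(t)]^k$ are nonnegative. Thus $V(t)=O(\tau^k)$ forces $\alpha\cdot[\omega(0)]^{k-1}=0$. The positive forms $\omega(t)$ then tend to zero in $L^1(M,g(0))$, and $\alpha=0$.

Assume $\alpha=0$ from now on. Perelman's estimates \cite{ST} state that
\begin{equation}\label{eq-perelman}
|p|+\tau|\nabla p|^2+\tau|\Delta p|\le C .
\end{equation}
Write $\bar\phi=\int\phi\rho\,dV_t$ and $a(t)=\bar p$. By Futaki's weighted Poincar\'e inequality (\cite{F}, see also \cite[Lemma 3.1]{TZ}), the form
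$$Q(\phi,\psi)=\int_M\Big(\langle\nabla\phi,\nabla\psi\rangle-\frac1\tau(\phi-\bar\phi)(\psi-\bar\psi)\Big)\rho\,dV_t$$
is positive semidefinite.

Equation (\ref{eq-potential}) says $-i\partial\bar\partial\log(\rho\,dV_t)=\omega/2\tau$, and its trace is $R+\Delta p=n/2\tau$. Differentiating in time and using the normalization of $\rho$, we obtain
$$\partial_t(\rho\,dV_t)=-\frac{p-a}\tau\rho\,dV_t,\qquad\Box p=\frac{p-a}\tau .$$
Hence $a'=Q(p,p)\ge0$, and $a$ has a finite limit $a_T$. Likewise, if $\Box h=0$, then
$$\frac d{dt}\bar h=Q(h,p).$$

Fix $(y,s)$, let $\sigma=T-s$, and take $h=K(\cdot,\cdot;y,s)$. As $t\to s$, $\bar h\to\rho(y,s)$. As $t\to T$, $h(\cdot,t)\to u(y,s)$ uniformly, because $M_T=\{u\}$. Therefore
$$u(y,s)-\rho(y,s)=\int_s^TQ(h,p)\,dt .$$
Let $\epsilon\in(0,1/2)$. For $t\le s+\epsilon\sigma$, we integrate by parts and use (\ref{eq-perelman}) and (i):
$$|Q(h,p)|=\Big|\int_Mh\Big(|\nabla p|^2-\Delta p-\frac{p-a}\tau\Big)\rho\,dV_t\Big|\le C\sigma^{-1-n/2}.$$
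For $t\ge s+\epsilon\sigma$, the Cauchy--Schwarz inequality for $Q$, together with (\ref{eq-upper}) and (ii), gives
$$|Q(h,p)|\le\sqrt{a'}\,\max_M|\nabla h|\le C(\epsilon\sigma)^{-(n+1)/2}\sqrt{a'} .$$
Since $\int_s^T\sqrt{a'}\,dt\le\sqrt{\sigma(a_T-a(s))}$, we conclude that
$$\sigma^{n/2}|u-\rho|(y,s)\le C\epsilon+C\epsilon^{-(n+1)/2}\sqrt{a_T-a(s)} .$$
Let $s\to T$ and then $\epsilon\to0$. By (\ref{eq-perelman}), $\sigma^{n/2}\rho(\cdot,s)\ge c$, so $u/\rho=e^{p-f}$ tends to $1$ uniformly.
\end{proof}

For K\"ahler flows, then, the pointwise inequality (\ref{eq-HS}) is equivalent to $V(t)=O(\tau^{n/2})$. For a general flow we have shown that this volume bound is necessary, and that it is sufficient outside a set whose share of the volume tends to zero.

\medskip
\noindent{\bf Question:} Does $V(t)=O(\tau^{n/2})$ imply (\ref{eq-HS}) on every closed Ricci flow?
\medskip

By Theorem \ref{thm-unique}(c), a counterexample would have to satisfy $\sup_{M\times[0,T)}\tau R=\infty$.

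\end{document}
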